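\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Commutators in division algebras]{Commutators in division algebras over global fields and odd degree descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with a question of Amitsur and Rowen: is every element of reduced trace zero in a central division algebra of the form $ab-ba$? Over global fields of characteristic not 2, we show that the answer is positive if the degree is $2^r$ or $3\cdot 2^r$, and we reduce the general question to algebras of odd degree. The main step is to prove that every hyperplane of a division algebra of even degree contains a noncentral element whose square is central. An appendix answers the multiplicative version of the question in degree 4.
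\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to study a problem going back to \cite{Sh}, \cite{AM} and \cite{AR}, that of writing an element of trace zero as a single commutator $[a,b]=ab-ba$. By theorems of Shoda and of Albert and Muckenhoupt, this is always possible in a matrix algebra over a field.

\medskip
Amitsur and Rowen \cite{AR} considered central simple algebras. They proved that an element of reduced trace zero is always a sum of two commutators, and that it is a single commutator if it is not central and the algebra is not a division algebra. They asked whether one commutator is also enough in a division algebra. This is known in degrees 2 and 3.

\medskip
We treat this question when the center is a global field of characteristic $\neq 2$. We show that the answer is positive for all division algebras of degree $2^r$ or $3\cdot 2^r$ (see Theorem \ref{commutator}). More generally, the question in degree $2^rm$ is reduced to the question in degree $m$ (see Theorem \ref{reduction}). This is not a complete solution: we do not settle the degrees whose odd part is at least 5.

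\medskip
Both results come from a theorem on embeddings of quadratic fields. If $D$ is a division algebra of even degree with center a global field $F$ as above, then every hyperplane of $D$ contains an element $j\notin F$ with $j^2\in F$ (see Theorem \ref{main}). This would be clear if $D$ had a quaternion subalgebra with center $F$, but there is no such subalgebra when 4 divides the degree. We use instead a quaternion subalgebra with a large center, and reduce the problem to finding a common zero of two quadratic forms in 8 variables. Local solutions are obtained from the bound for Kloosterman sums (see \S\ref{local}). We then construct a solution over an extension of odd degree, by a method due to Salberger \cite{Sa}, and descend it by the theorems of Springer, Amer and Brumer (see \S\ref{hasse}).

\medskip
The question has a multiplicative counterpart. By Wang's theorem \cite{W}, an element of reduced norm one in a division algebra over a number field is a product of commutators $aba^{-1}b^{-1}$, and one may ask whether a single commutator suffices (see \cite{PR}, Chapter 1). In Theorem \ref{multiplicative} of the appendix we prove that this is so in degree 4.

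\section{Definitions, notation and basic facts}\label{basic}

All fields are infinite and of characteristic $\neq 2$, except for the residue fields in \S\ref{local}. Let $F$ be a field, and let $D$ be a central division $F$-algebra of degree $n$. We write $\Trd_D$ and $\Nrd_D$ for its reduced trace and reduced norm. The bilinear form $(x,y)\mapsto \Trd_D(xy)$ is nondegenerate, and orthogonality in $D$ refers to this form. Except in the appendix, a {\it commutator} is an element $[a,b]=ab-ba$.

\medskip
{\bf Square-central elements}

\medskip
An element $j\in D$ is called {\it square-central} if $j\notin F$ and $j^2\in F$. Such an element gives a decomposition $D=D_0\oplus D_1$, where the elements of $D_0$ commute with $j$ and those of $D_1$ anticommute with $j$. The algebra $D_0$ is a central division $F(j)$-algebra of degree $n/2$. The form $\Trd_D$ vanishes on $D_1$, and is equal to $\Tr_{F(j)/F}\circ\Trd_{D_0}$ on $D_0$.

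\begin{lemma}\label{step}
Let $j\in D$ be square-central, and let $x=x_0+x_1$ with $x_0\in D_0$ and $x_1\in D_1$.

\smallskip
{\rm (a)} If $\Trd_D(x)=\Trd_D(xj)=0$, then $\Trd_{D_0}(x_0)=0$.

\smallskip
{\rm (b)} If $x_0$ is a commutator in $D_0$, then $x$ is a commutator in $D$.
\end{lemma}

\pf
(a) Write $\Trd_{D_0}(x_0)=s+s'j$ with $s,s'\in F$. Then $\Trd_D(x)=2s$ and $\Trd_D(xj)=2s'j^2$.

\smallskip
(b) Let $x_0=[a,b_0]$ with $a,b_0\in D_0$. For all $t\in F$ we have $[a+tj,b_0]=x_0$. On $D_1$, the map $z\mapsto [a+tj,z]$ is the endomorphism $z\mapsto [a,z]+2tjz$. Its determinant is a nonzero polynomial in $t$, since $z\mapsto 2jz$ is bijective. Choose $t\in F$ that is not a root. There exists $b_1\in D_1$ with $[a+tj,b_1]=x_1$, and then $x=[a+tj,b_0+b_1]$. \qed

\medskip
{\bf Quaternion algebras}

\medskip
If $M$ is a field and $a,b\in M^\times$, then $(a,b)\in\Br(M)$ is the usual quaternion symbol. It vanishes if and only if $b$ is a norm from $M[T]/(T^2-a)$. We use the same notation, factor by factor, when $M$ is a finite product of fields.

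Let $Q$ be a quaternion algebra over a field $M$, and let $Q^0$ be the space of pure quaternions. For $x,y\in Q^0$, set $\langle x,y\rangle=\frac12(xy+yx)\in M$. This is a nondegenerate symmetric bilinear form.

\begin{lemma}\label{quaternion}
Let $x\in Q^0$ with $x^2=q\neq 0$. Let $d\in M^\times$ and $y\in M$ be such that $y^2\neq dq$. The following are equivalent:

\smallskip
{\rm (a)} There exists $j\in Q^0$ with $j^2=d$ and $\langle x,j\rangle=y$.

\smallskip
{\rm (b)} $[Q]=(d,y^2-dq)$ in $\Br(M)$.
\end{lemma}

\pf
The elements $j\in Q^0$ with $\langle x,j\rangle=y$ are the elements $j=(y/q)x+j'$, where $j'\in Q^0$ anticommutes with $x$. We have $j^2=y^2/q+j'^2$. Hence (a) holds if and only if $[Q]=(q,d-y^2/q)$. Since $(q,-q)=0$ and $(dq,y^2-dq)=0$, we have
$$(q,d-y^2/q)=(q,y^2-dq)=(d,y^2-dq),$$
and the lemma follows. \qed

\medskip
{\bf Pairs of quadratic forms}

\medskip
The following statement combines the theorem of Amer \cite{Am} and Brumer \cite{Br} with Springer's theorem; see also \cite{EKM}, \S\S 17 and 18.

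\begin{theo}\label{AB}
Let $h_1$ and $h_2$ be quadratic forms on a finite-dimensional vector space over a field $K$. If they have a common nontrivial zero over a finite extension of $K$ of odd degree, then they have one over $K$.
\end{theo}

{\bf Global fields}

\medskip
Let $F$ be a global field. The completion of $F$ at a place $v$ is denoted by $F_v$. We use the following classical facts (see \cite{R}, \S\S 31 and 32). The local invariants give an exact sequence
\begin{equation}\label{BHN}
0\to \Br(F)\to \bigoplus_v \Br(F_v)\to {\bf Q}/{\bf Z}\to 0 .
\end{equation}
The index of a central simple $F$-algebra is the least common multiple of the orders of its local invariants. For a finite separable extension of local fields, restriction multiplies the invariant by the degree, and corestriction preserves it.

\section{A local existence result}\label{local}

In this section $F$ is a nonarchimedean local field with residue field $k$. The characteristic of $k$ may be 2. Let $M/F$ be an unramified extension of degree $m\geq 4$.

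\begin{lemma}\label{torus}
Let $L/M$ be the unramified quadratic extension, and let $c\in L^\times$. There exists $\xi\in L$ such that
$$\N_{L/M}(\xi)=1,\qquad \Tr_{L/F}(c\xi)=0,\qquad c\xi\notin M.$$
\end{lemma}

\pf
Multiplying $c$ by a power of a uniformizer of $F$, we may assume that $c$ is a unit. Let $k_M\subset k_L$ be the residue fields of $M$ and $L$, let $\gamma\in k_L^\times$ be the image of $c$, and set $\ell=|k|$. The group $U$ of elements of $k_L$ with norm 1 in $k_M$ has $\ell^m+1$ elements.

\medskip
Let $\psi$ be a nontrivial additive character of $k$, and set $\psi_M=\psi\circ\Tr_{k_M/k}$. Let $\delta\in k_L^\times$, and let $\nu\in k_M^\times$ be its norm. For $t\in k_M$, the number of $\eta\in k_L$ with norm $\nu$ and trace $t$, added to the number of $z\in k_M^\times$ with $z+\nu/z=t$, is equal to 2. This is seen by considering the roots of $T^2-tT+\nu$. Therefore
$$\sum_{u\in U}\psi(\Tr_{k_L/k}(\delta u))=-\sum_{z\in k_M^\times}\psi_M(z+\nu/z).$$
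By Weil's bound (\cite{LN}, Theorem 5.45), the Kloosterman sum on the right has absolute value at most $2\ell^{m/2}$.

\medskip
Let $N$ be the number of $u\in U$ with $\Tr_{k_L/k}(\gamma u)=0$. Applying the bound to $\delta=a\gamma$ for all $a\in k^\times$, we get
$$\ell N\geq \ell^m+1-2(\ell-1)\ell^{m/2}.$$
The function $s\mapsto s^2-2(\ell-1)s$ is increasing for $s\geq \ell-1$, and $\ell^{m/2}\geq \ell^2$. Hence
$$\ell(N-2)\geq \ell^4-2\ell^3+2\ell^2-2\ell+1=(\ell-1)^2(\ell^2+1)>0.$$
If $u\in U$ and $\gamma u\in k_M$, then $u^2=\overline\gamma/\gamma$, where $\overline\gamma$ is the conjugate of $\gamma$ over $k_M$. This happens for at most two elements $u$. Since $N>2$, there exists $u\in U$ with $\Tr_{k_L/k}(\gamma u)=0$ and $\gamma u\notin k_M$.

\medskip
It remains to lift $u$. After choosing bases of the rings of integers of $L$ and $M$ over that of $F$, the conditions $\N_{L/M}(\xi)=1$ and $\Tr_{L/F}(c\xi)=0$ become $m+1$ polynomial equations with integral coefficients. Their differential at $u$ is the $k$-linear map
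$$k_L\to k_M\times k,\qquad u\eta\mapsto \big(\Tr_{k_L/k_M}(\eta),\ \Tr_{k_L/k}(\gamma u\eta)\big).$$
The first component is surjective. The orthogonal complement of $\ker(\Tr_{k_L/k_M})$ for the trace form of $k_L/k$ is $k_M$, and $\gamma u\notin k_M$. So the second component does not vanish on the kernel of the first, and the differential is surjective. By Hensel's lemma, $u$ lifts to a solution $\xi$. We have $c\xi\notin M$ because $\gamma u\notin k_M$. \qed

\begin{prop}\label{localprop}
Let $Q$ be the quaternion division algebra over $M$, let $x\in Q^0$ be nonzero, and set $q=x^2$. Let $d$ be a uniformizer of $F$. Then there exists $y\in M$ such that
$$\Tr_{M/F}(y)=0,\qquad y^2\neq dq,\qquad [Q]=(d,y^2-dq).$$
\end{prop}

\pf
Let $L\subset Q$ be an unramified quadratic extension of $M$, with conjugation $z\mapsto \overline z$. The conjugates of $L$ in $Q$ are not all equal, so we may assume that $x\notin L$. Since $d$ is a uniformizer of $M$, we have $Q=L\oplus L\pi$ with $\pi^2=d$ and $\pi z=\overline z\pi$ for $z\in L$. Write $x=x'+x''\pi$ with $x',x''\in L$. Then $x''\neq 0$. Set $c=d\,\overline{x''}/2$.

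Let $\xi$ be as in Lemma \ref{torus}, and set $j=\xi\pi$ and $y=\langle x,j\rangle$. Then $j$ is pure, $j^2=d$, and $y=\Tr_{L/M}(c\xi)$. In particular $\Tr_{M/F}(y)=0$.

If $j$ were in $Mx$, then $\xi$ would be in $Mx''$, and $c\xi$ would be in $M$. Hence $x$ and $j$ span a plane. This plane is anisotropic, because $Q$ is a division algebra, so its determinant $dq-y^2$ is not zero. The last assertion now follows from Lemma \ref{quaternion}. \qed

\section{Odd degree descent and a Hasse principle}\label{hasse}

Let $K$ be a global field, and let $P=K(\theta)$ be a separable field extension of degree 4 that has no real place. For a place $w$ of $K$, set $P_w=P\otimes_K K_w$. Let $d\in K^\times$ and $\alpha\in P^\times$.

\begin{prop}\label{HP}
Assume that for every finite place $w$ of $K$ there exists $t_w\in K_w$ such that $t_w-\theta\in P_w^\times$ and $(d,t_w-\theta)=(d,\alpha)$ in $\Br(P_w)$. Then the following hold.

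\smallskip
{\rm (a)} There exist a field extension $K'/K$ of odd degree and $t\in K'$ such that $t-\theta$ is invertible in $P\otimes_KK'$ and $(d,t-\theta)=(d,\alpha)$ in $\Br(P\otimes_KK')$.

\smallskip
{\rm (b)} There exist $s,s'\in K$, not both zero, such that $(d,s-s'\theta)=(d,\alpha)$ in $\Br(P)$.
\end{prop}

\pf
(a) If $K$ is a number field, let $\Sigma_\infty$ be the set of its infinite places. If $K$ is a function field, let $\Sigma_\infty$ consist of one place at which $d$ is a square. Let $p\in K[T]$ be the minimal polynomial of $\theta$. Choose a finite nonempty set $\Sigma$ of places, disjoint from $\Sigma_\infty$, and let $R$ be the ring of elements of $K$ that are integral outside $\Sigma\cup\Sigma_\infty$. We take $\Sigma$ so large that $p\in R[T]$, that $2$, $d$ and the discriminant of $p$ are units of $R$, and that $\alpha$ is a unit of $R[\theta]$. Then $R[\theta]$ is the integral closure of $R$ in $P$.

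\medskip
For $w\in\Sigma$, let $\Omega_w$ be the set of $\tau\in K_w$ such that $\tau-\theta\in P_w^\times$ and $(d,\tau-\theta)=(d,\alpha)$ in $\Br(P_w)$. This set is open, and it is nonempty by hypothesis. Let $f_w\in K_w[T]$ be a monic polynomial of degree 5 with five distinct roots in $\Omega_w$. Write
$$f_w=(T+c_w)\,p+r_w,\qquad c_w\in K_w,\quad \deg r_w\leq 3.$$
Note that $r_w(\theta)=f_w(\theta)\in P_w^\times$.

\medskip
There exists $\lambda\in R[\theta]$, as close as we wish to $r_w(\theta)$ for all $w\in\Sigma$, that generates a nonzero prime ideal of $R[\theta]$. Indeed, first choose $\lambda_0\in P^\times$ close to all the $r_w(\theta)$, by weak approximation. Consider the group of fractional ideals of $R[\theta]$, modulo the principal ideals having a generator congruent to 1 to a fixed high order at the places above $\Sigma$. This ray class group is finite, since $\Sigma_\infty\neq\varnothing$. By class field theory and Chebotarev's theorem, each of its classes contains a prime ideal. Applying this to the class of $\lambda_0R[\theta]$ gives $\lambda$.

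Write $\lambda=r(\theta)$ with $r\in R[T]$ of degree at most 3. Then $r$ is close to $r_w$ for all $w\in\Sigma$. By strong approximation, there exists $c\in R$ close to $c_w$ for all $w\in \Sigma$. Set
$$f=(T+c)\,p+r\in R[T].$$
If the approximations are good enough, then $f$ has five distinct roots in $\Omega_w$ for every $w\in\Sigma$. In particular $B=K[T]/(f)$ is an \'etale $K$-algebra of degree 5. Let $t\in B$ be the image of $T$. The norm of $t-\theta$ from $P\otimes_KB$ to $P$ is $-f(\theta)=-\lambda$, so $t-\theta$ is invertible.

\medskip
We claim that the class $\gamma=(d,\alpha(t-\theta))\in\Br(P\otimes_KB)$ is zero. The algebra $P\otimes_KB$ is a product of global fields. Let $u$ be a place of one of them, lying above the place $w$ of $K$.

\smallskip
$\bullet$ If $w\in\Sigma_\infty$, then either $u$ is complex or $d$ is a square at $u$. Hence $\inv_u(\gamma)=0$.

\smallskip
$\bullet$ If $w\in\Sigma$, then $P\otimes_KB\otimes_KK_w$ is a product of five copies of $P_w$, and in each of them $t$ maps to an element of $\Omega_w$. Hence $\inv_u(\gamma)=0$.

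\smallskip
$\bullet$ Otherwise $2$, $d$ and $\alpha$ are units at $u$, and $t-\theta$ is integral at $u$. Hence $\inv_u(\gamma)=0$ if $t-\theta$ is a unit at $u$.

\smallskip
The norm of $t-\theta$ generates a prime ideal of $R[\theta]$. So there is exactly one place $u$ of the third kind at which $t-\theta$ is not a unit. Thus $\gamma$ has at most one nonzero local invariant, and $\gamma=0$ by (\ref{BHN}). Since $B$ has degree 5, one of its factors $K'$ has odd degree over $K$. This field and the image of $t$ satisfy (a).

\medskip
(b) If $d$ is a square in $P$, there is nothing to prove. Otherwise $V=P(\sqrt d)$ is a field, of dimension 8 over $K$. The map
$$V\to P/(K+K\theta)\simeq K^2,\qquad z\mapsto \alpha\,\N_{V/P}(z) \bmod (K+K\theta),$$
is a pair of quadratic forms over $K$. By (a), there exists $z\in V\otimes_KK'$ with $\alpha\,\N(z)=t-\theta$. This is a nontrivial common zero of the two forms over $K'$. By Theorem \ref{AB}, there exists a nonzero $z\in V$ with $\alpha\,\N_{V/P}(z)=s-s'\theta$ for some $s,s'\in K$. This element is nonzero because $V$ is a field, and we have $(d,s-s'\theta)=(d,\alpha)$. \qed

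\begin{remark}
The use of a polynomial of large degree taking a prime value at $\theta$ is due to Salberger \cite{Sa}; see also \cite{CTSD}. Part (b) is a special case of the Hasse principle for intersections of two quadrics in ${\bf P}^7$. Much more general results are known over number fields (see \cite{CTSSD}, \cite{HB}, \cite{M}). We gave a direct proof because it is short and also covers function fields.
\end{remark}

\section{Square-central elements in hyperplanes}

Let $F$ be a global field, and let $D$ be a central division $F$-algebra of degree $n$. In this section we prove the following theorem.

\begin{theo}\label{main}
Assume that $n$ is even, and let $\varphi:D\to F$ be an $F$-linear form. Then there exists a square-central element $j\in D$ such that $\varphi(j)=0$.
\end{theo}

We first construct the quaternion algebra in which $j$ will be found.

\begin{lemma}\label{subfield}
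Assume that $n=2^r\geq 4$, and let $S$ be the set of places $v$ of $F$ such that $D\otimes_FF_v$ is a division algebra. Then $S$ is a finite nonempty set of finite places. There exist fields $F\subset K\subset M=K(\sqrt e)\subset D$, separable over $F$, with the following properties.

\smallskip
{\rm (a)} $[M:K]=2$ and $[M:F]=n/2$, and $M$ has no real place.

\smallskip
{\rm (b)} For $v\in S$, the algebra $M_v=M\otimes_FF_v$ is an unramified field extension of $F_v$.

\smallskip
{\rm (c)} The centralizer $Q$ of $M$ in $D$ is a quaternion division algebra over $M$, ramified exactly at the places above $S$.
\end{lemma}

\pf
Since $n$ is a power of 2, some local invariant of $D$ has order $n$. As $n\geq 4$, this can only happen at finite places. This proves the assertion about $S$.

Let $S'\supset S$ be the set of finite places at which $D$ is ramified. By weak approximation and Krasner's lemma, there is a separable extension $K/F$ of degree $n/4$ such that $K_v=K\otimes_FF_v$ is an unramified field extension of $F_v$ for all $v\in S'$. Choose $e\in K^\times$, negative at all real places of $K$, such that $K_v(\sqrt e)$ is the unramified quadratic extension of $K_v$ for all $v\in S'$. Then $M=K(\sqrt e)$ satisfies (a) and (b).

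The local degree of $M/F$ at each $v\in S'$ is $n/2$. Hence the local invariant of $D\otimes_FM$ is $1/2$ at the places above $S$, and $0$ at all other places. So $D\otimes_FM$ has index $2=n/[M:F]$, and this means that $M$ embeds in $D$. Its centralizer is Brauer equivalent to $D\otimes_FM$, which gives (c). \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.}
The algebra $D$ is the tensor product of an algebra of odd degree and an algebra whose degree is a power of 2. Restricting $\varphi$ to the second factor, we may assume that $n=2^r$. If $n=2$, we take for $j$ a nonzero pure quaternion in the kernel of $\varphi$.

Assume that $n\geq 4$, and let $S$, $K$, $M$, $e$ and $Q$ be as in Lemma \ref{subfield}. It suffices to find a nonzero $j\in Q^0$ with $j^2\in F$ and $\varphi(j)=0$.

\medskip
\noindent
{\bf Case 1.} $n=4$. Here $K=F$. For $j\in Q^0$, write $j^2=h_0(j)+h_1(j)\sqrt e$ with $h_0(j),h_1(j)\in F$. Then $h_1$ is a quadratic form on the 6-dimensional $F$-vector space $Q^0$. At a real place of $F$, it is a multiple of the imaginary part of a nondegenerate complex quadratic form of dimension 3, so it has signature $(3,3)$. Hence the restriction of $h_1$ to $Q^0\cap\ker\varphi$ is isotropic at all real places. This subspace has dimension at least 5. By the Hasse--Minkowski theorem, it contains a nonzero $j$ with $h_1(j)=0$.

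\medskip
\noindent
{\bf Case 2.} $n\geq 8$. Since $M/F$ is separable, there exists $x\in Q^0$ such that
$$\varphi(j)=\Tr_{M/F}\langle x,j\rangle\quad\text{for all } j\in Q^0.$$
Let $d\in F^\times$ be a uniformizer at every $v\in S$. If $x=0$, we note that $M(\sqrt d)$ splits $Q$, so that there exists $j\in Q^0$ with $j^2=d$, and we are done. Assume that $x\neq 0$, and set $q=x^2\in M^\times$.

We impose one more condition on $d$. Choose a finite place of $F$ outside $S$ that is unramified in $M$, and above which $q$ is a unit. We require $d$ to be a uniformizer at this place too. Then $dq$ is not a square in $M$. Hence $P=M(\sqrt{dq})$ is a separable field extension of $K$ of degree 4, without real places.

\medskip
Let $v\in S$. Since $[M_v:F_v]=n/2\geq 4$, Proposition \ref{localprop} gives an element $y_v=a_v+t_v\sqrt e$, with $a_v,t_v\in K_v$, such that
$$\Tr_{K_v/F_v}(a_v)=0,\qquad y_v^2\neq dq,\qquad (d,y_v^2-dq)=[Q\otimes_MM_v].$$
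We apply weak approximation in the $F$-vector space $\ker(\Tr_{K/F})$, which is not zero since $[K:F]\geq 2$. It shows that there are infinitely many $a\in K$ of trace zero such that $(a+t_v\sqrt e)^2-dq$ and $y_v^2-dq$ lie in the same square class of $M_v^\times$ for all $v\in S$. For such an $a$, set
$$\theta=\frac{\sqrt{dq}-a}{\sqrt e}\in P.$$
An intermediate field of $P/K$ that contains the elements $\theta$ attached to two different values of $a$ contains $\sqrt e$ and $\sqrt{dq}$, and is therefore equal to $P$. There are only finitely many intermediate fields, so we can choose $a$ such that $P=K(\theta)$. For $t$ in $K$ or in a completion of $K$, we have
\begin{equation}\label{norm}
e\,\N_{P/M}(t-\theta)=(a+t\sqrt e)^2-dq,
\end{equation}
and $e$ is a square in $M$.

\medskip
We identify $S$ with the set of places of $K$ above it. For $v\in S$, formula (\ref{norm}) shows that $t_v-\theta$ is invertible in $P_v=P\otimes_KK_v$. Set $\beta_v=(d,t_v-\theta)\in\Br(P_v)$. By (\ref{norm}) and the projection formula,
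$$\cor_{P_v/M_v}(\beta_v)=[Q\otimes_MM_v].$$
Therefore the sum of all the local invariants of the classes $\beta_v$, for $v\in S$, is the sum of all the local invariants of $Q$, which is zero. By (\ref{BHN}), there exists $\beta\in\Br(P)$ that has image $\beta_v$ for $v\in S$ and is trivial at all other places. Comparing local invariants, we get $\cor_{P/M}(\beta)=[Q]$. The class $\beta$ is split by $P(\sqrt d)$, because this holds everywhere locally. Hence $\beta=(d,\alpha)$ for some $\alpha\in P^\times$.

\medskip
The hypothesis of Proposition \ref{HP} holds at the places of $S$ by construction. At any other finite place $w$ of $K$, let $t_w$ be a square of large absolute value. Then $t_w-\theta$ is a square in $P_w^\times$, so that $(d,t_w-\theta)$ and $\beta$ are both trivial in $\Br(P_w)$.

By Proposition \ref{HP} (b), we have $\beta=(d,s-s'\theta)$ with $s,s'\in K$. Taking corestrictions gives
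$$[Q]=(d,\N_{P/M}(s-s'\theta)).$$
Since $[Q]\neq 0$, we have $s'\neq 0$. Set $t=s/s'$ and $y=a+t\sqrt e$. By (\ref{norm}) we have $y^2\neq dq$ and $[Q]=(d,y^2-dq)$. Lemma \ref{quaternion} gives $j\in Q^0$ with $j^2=d$ and $\langle x,j\rangle=y$. Finally,
$$\varphi(j)=\Tr_{M/F}(y)=2\,\Tr_{K/F}(a)=0,$$
and the theorem is proved. \qed

\section{An application -- elements of reduced trace zero}

As in the previous section, $F$ is a global field of characteristic $\neq 2$. Our goal is now the following result.

\begin{theo}\label{commutator}
Let $D$ be a central division $F$-algebra of degree $2^r$ or $3\cdot 2^r$, with $r\geq 0$. Then every element of $D$ of reduced trace zero is a commutator.
\end{theo}

Let us say that ${\rm C}(n)$ holds if, in every central division algebra of degree $n$ over a finite separable extension of $F$, every element of reduced trace zero is a commutator.

\begin{theo}\label{reduction}
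If ${\rm C}(m)$ holds, then ${\rm C}(2^rm)$ holds for all $r\geq 0$.
\end{theo}

\pf
It suffices to prove ${\rm C}(2m)$. Let $D$ be a central division algebra of degree $2m$ over a finite separable extension $F'$ of $F$, and let $x\in D$ with $\Trd_D(x)=0$. By Theorem \ref{main}, there is a square-central $j\in D$ with $\Trd_D(xj)=0$. Write $x=x_0+x_1$ as in Lemma \ref{step}. The algebra $D_0$ has degree $m$ over $F'(j)$, and $\Trd_{D_0}(x_0)=0$ by Lemma \ref{step} (a). Hence $x_0$ is a commutator in $D_0$. By Lemma \ref{step} (b), $x$ is a commutator in $D$. \qed

\medskip
The next lemma is known, and is true over any field. We include a proof, in the spirit of Haile's argument in \cite{H}.

\begin{lemma}\label{three}
The property ${\rm C}(3)$ holds.
\end{lemma}

\pf
Let $D$ be a division algebra of degree 3 with center $F'$, and let $x\in D$ with $\Trd_D(x)=0$. Let $E$ be a maximal subfield of $D$ containing $x$. The space $E^\perp$ has dimension 6, and is stable under multiplication by $E$. Choose $z\in E^\perp$ with $z\notin E$. Then choose a nonzero $u\in E$ with $\Trd_D(xuz^{-1})=0$, which is one linear condition on $u$. Set $y=zu^{-1}$.

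We have $y\in E^\perp$ and $y\notin E$. So $F'(y)$ is a maximal subfield of $D$, with basis $1,y,y^{-1}$, and $x$ is orthogonal to these three elements. The map $b\mapsto[y,b]$ has kernel $F'(y)$, and its image is contained in $F'(y)^\perp$. Counting dimensions, we see that the image is equal to $F'(y)^\perp$. Hence it contains $x$. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{commutator}.}
The property ${\rm C}(1)$ is trivial, and ${\rm C}(3)$ is Lemma \ref{three}. Apply Theorem \ref{reduction}. \qed

\begin{coro}
Let $D$ be a central division algebra of degree $2^r$ or $3\cdot2^r$ over a number field, and let $\mathfrak{sl}_1(D)$ be the Lie algebra of elements of reduced trace zero. Then every element of $\mathfrak{sl}_1(D)$ is the bracket of two elements of $\mathfrak{sl}_1(D)$.
\end{coro}

\pf
By Theorem \ref{commutator}, the element is of the form $[a,b]$ with $a,b\in D$. Subtracting suitable scalars from $a$ and $b$ makes their reduced traces zero, and does not change $[a,b]$. \qed

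\section{Appendix}

Here we turn to multiplicative commutators. The quaternion subalgebras used in Case 1 of the proof of Theorem \ref{main} also give the following.

\begin{theo}\label{multiplicative}
Let $D$ be a central division algebra of degree $4$ over a global field $F$ of characteristic $\neq 2$. Then every $x\in D$ with $\Nrd_D(x)=1$ is of the form $bab^{-1}a^{-1}$ with $a,b\in D^\times$.
\end{theo}

The reduced characteristic polynomial of $a\in D^\times$ is
$$T^4-\Trd_D(a)T^3+s_2(a)T^2-\Nrd_D(a)\Trd_D(a^{-1})T+\Nrd_D(a),$$
where $s_2$ is a quadratic form on $D$. We call its four roots the eigenvalues of $a$. Fix $x\in D$ with $\Nrd_D(x)=1$, and consider the quadratic form
$$h(a)=s_2(xa)-s_2(a).$$

Let $M\subset D$ be a quadratic extension of $F$. Such subfields exist by Lemma \ref{subfield}. Let $Q$ be the centralizer of $M$, let $a\mapsto\overline a$ be the canonical involution of $Q$, and let ${\rm pr}:D\to Q$ be the orthogonal projection. For $z\in D$ and $a\in Q$ we have $\Trd_D(za)=\Tr_{M/F}\Trd_Q({\rm pr}(z)a)$. Set
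$$U_M=\{a\in Q\ \mid\ \Trd_D((x-1)a)=0,\ \ \Trd_Q({\rm pr}(x^{-1}-1)\,\overline a)=0\}.$$
The second equation takes values in $M$. So $U_M$ is defined by three linear equations over $F$, and $\dim_FU_M\geq 5$.

\begin{lemma}\label{isotropic}
If $h$ has a nontrivial zero on $U_M$, then $x=bab^{-1}a^{-1}$ for some $a,b\in D^\times$.
\end{lemma}

\pf
Let $a\in U_M$ be nonzero with $h(a)=0$. Then $xa$ and $a$ have the same reduced trace, the same reduced norm and the same value of $s_2$. Moreover,
$$\Trd_D((xa)^{-1})-\Trd_D(a^{-1})=\Tr_{M/F}\left(\frac{\Trd_Q({\rm pr}(x^{-1}-1)\,\overline a)}{\Nrd_Q(a)}\right)=0.$$
Hence $xa$ and $a$ have the same reduced characteristic polynomial, and so the same minimal polynomial. By the Skolem--Noether theorem, $xa=bab^{-1}$ for some $b\in D^\times$. \qed

\medskip
Let $v$ be a real place of $F$, and set $D_v=D\otimes_FF_v$. The definition of $U_M$ makes sense for any quadratic \'etale subalgebra $M$ of $D_v$ whose centralizer is a quaternion algebra over $M$.

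\begin{lemma}\label{real}
Assume that $x\notin F$, and that no two of the four eigenvalues of $x$ have product $1$. Then there is such a subalgebra $M\subset D_v$ for which the three equations defining $U_M$ are independent and $h$ takes both signs on $U_M$.
\end{lemma}

\pf
The element $x$ is semisimple, and its eigenvalues are either all simple or all double. We choose $M$ commuting with $x$, as follows.

Suppose first that $x$ lies in a maximal \'etale subalgebra ${\bf C}\times{\bf C}$ of $D_v$. Since $x$ is not central, one of the two embeddings $z\mapsto(z,z)$ and $z\mapsto(z,\overline z)$ of ${\bf C}$ has an image $M$ that does not contain $x$. The centralizer $Q$ of $M$ is ${\rm M}_2({\bf C})$, and $x$ is a nonscalar matrix in it.

Otherwise $D_v={\rm M}_4({\bf R})$ and $x$ has real eigenvalues. Then $x$ is conjugate to a block diagonal matrix with two blocks of size 2, where each block has two distinct eigenvalues and those of the first block are real. We take the corresponding subalgebras $M={\bf R}\times{\bf R}$ and $Q={\rm M}_2({\bf R})\times{\rm M}_2({\bf R})$.

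\medskip
In both cases set $\delta=\Nrd_Q(x)\in M$. By hypothesis, $\delta-1$ is invertible. Applying the canonical involution, we can write the second equation of $U_M$ as $\Trd_Q((\delta^{-1}x-1)a)=0$. The elements $x-1$ and $\delta^{-1}x-1$ form a basis of the free $M$-module $M+Mx$. Therefore the three equations are independent, and $U_M$ contains
$$U'=\{a\in Q\ \mid\ \Trd_Q(a)=\Trd_Q(xa)=0\}.$$
For $a\in U'$ we have $s_2(a)=\Tr_{M/{\bf R}}\Nrd_Q(a)$, and likewise for $xa$. Hence
$$h(a)=\Tr_{M/{\bf R}}\big((\delta-1)\,\Nrd_Q(a)\big)\quad\text{for } a\in U'.$$
Diagonalize $x$ in ${\rm M}_2({\bf C})$, or in the first factor ${\rm M}_2({\bf R})$. Then $U'$ contains all the matrices of this algebra that have zero diagonal. The determinant takes every value on these matrices, so $h$ takes both signs. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{multiplicative}.}
If $F$ has no real place, then every quadratic form of dimension at least 5 over $F$ has a nontrivial zero, and Lemma \ref{isotropic} applies to any $M$. Assume from now on that $F$ has a real place.

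If $x\in F$, then $x^4=1$, so $x=\pm1$. The case $x=1$ is trivial. If $x=-1$, we take $a$ square-central and $b\neq 0$ anticommuting with $a$.

Suppose that $x\notin F$ and that two eigenvalues of $x$ have product 1. Then $x^{-1}\neq x$ is a root of the minimal polynomial of $x$. So the field $F(x)$ has an automorphism $\sigma$ of order 2 with $x\,\sigma(x)=1$. By Hilbert's Theorem 90, $x=\sigma(a)a^{-1}$ for some $a\in F(x)^\times$. Since $\sigma$ is the restriction of an inner automorphism of $D$, we are done in this case.

\medskip
In the remaining case, Lemma \ref{real} gives a subalgebra $M^v\subset D_v$ for every real place $v$. Note that $M^v\simeq{\bf C}$ if $D_v$ is not split. Choose $e\in F^\times$ that is a nonsquare at every finite place where $D$ is ramified, and such that $F(\sqrt e)\otimes_FF_v\simeq M^v$ for every real place $v$. Then $D\otimes_FF(\sqrt e)$ has index 2, so $M=F(\sqrt e)$ embeds in $D$.

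For each real $v$, the subalgebras $M\otimes_FF_v$ and $M^v$ are conjugate under $D_v^\times$. The two conclusions of Lemma \ref{real} remain true if $M^v$ is conjugated by an element close to 1, because the space of solutions of independent linear equations varies continuously. The group $D^\times$ is dense in the product of the groups $D_v^\times$ for $v$ real. After conjugating $M$, we may therefore assume that $h$ takes both signs on $U_M\otimes_FF_v$ for every real place $v$. Since $\dim_FU_M\geq 5$, the Hasse--Minkowski theorem shows that $h$ has a nontrivial zero on $U_M$. The theorem now follows from Lemma \ref{isotropic}. \qed

\end{document}
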